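\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Nm}{\operatorname{Norm}}
\newcommand{\ord}{\operatorname{ord}}

\title[Odd ramification and blow-Nash types]
{Odd ramification and the blow-Nash type of real isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Suppose that two real algebraic germs in $\RR^n$ with isolated singularities correspond under a semialgebraic homeomorphism which has an arc-symmetric graph and is a Nash diffeomorphism outside the origin. We prove that they also correspond under a blow-Nash homeomorphism. This extends the straightening of the cusp by Kobayashi and Kuo to all dimensions and codimensions. As a consequence, a weighted homogeneous isolated singularity with odd weights is determined, up to ambient blow-Nash homeomorphism, by its embedded link with the antipodal involution. We also show that the Brieskorn hypersurfaces in $\RR^n$ have finitely many blow-Nash types, and that a normal complex singularity can be blow-Nash equivalent to a linear space.
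\end{abstract}
\maketitle

A singularity can be studied through an equation $f$, or through the pair formed by the ambient space and the set $f^{-1}(0)$. For a weighted homogeneous polynomial, one would like to know in each setting how much of the system of weights survives a given equivalence relation.

Over the complex numbers the classical results are about pairs. For isolated singularities, the analytic type of $(\CC^n,f^{-1}(0))$ determines the weights by a theorem of K.~Saito \cite{Saito}, and O.~Saeki \cite{Saeki} showed that the topological type is enough when $n=3$. In high dimension it is not enough, by the recent counterexample \cite{OA} to Zariski's multiplicity conjecture.

Over the real numbers, the place of the topological type is taken by the blow-analytic type of T.-C.~Kuo \cite{Kuo}, or by its semialgebraic version, the blow-Nash type. Here most of the work is about equations. T.~Fukui \cite{Fukui} conjectured that the blow-analytic type of the function $f$ determines the weights. For convenient non-degenerate polynomials, the blow-Nash version was established with motivic zeta functions by G.~Fichou and T.~Fukui \cite{FF} in three variables, and by J.-B.~Campesato \cite{Ca1} in general.

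Much less is known about real pairs. S.~Koike asked whether a blow-analytic homeomorphism of the plane can send a line to a cusp (cf.~\cite{KK1}). M.~Kobayashi and T.-C.~Kuo \cite{KK2} found that it can, and that in fact all unibranched plane curves are equivalent. Curves with two and three branches were studied by Kobayashi and by C.~Valle (cf.~\cite{Valle}). These proofs rest on the calculus of dual graphs of surfaces. In higher dimension there are triviality theorems for equisingular families \cite{FKS,PP}, but we know of no general method for comparing sets as different as a line and a cusp.

The purpose of this paper is to give such a method. Our main result, Theorem \ref{main}, reads as follows. \emph{If two real algebraic germs in $\RR^n$ with isolated singularities correspond under a semialgebraic homeomorphism which is a Nash diffeomorphism outside the origin and whose graph is arc-symmetric, then they correspond under a blow-Nash homeomorphism.} Homeomorphisms with arc-symmetric graph are the natural isomorphisms for the virtual Poincar\'e polynomial and the weight filtration \cite{MP}. They are easy to construct, since every polynomial homeomorphism is one. They fail to be blow-Nash because they may involve roots of odd order, and the theorem says that these roots can be eliminated.

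It follows that the real pair retains very little of the weights. Stretching the Newton polyhedron of a convenient non-degenerate polynomial by odd factors does not change the blow-Nash type of its zero set (Theorem \ref{stretch}). There are finitely many types of Brieskorn hypersurfaces in $\RR^n$ (Theorem \ref{brieskorn}), whereas the type of a singular Brieskorn function determines its exponents (cf.~\cite{Ca1}). When all the weights are odd, the type depends only on the embedded link with its antipodal involution (Theorem \ref{odd}). For such surfaces in $\RR^3$ the blow-Nash and topological classifications therefore coincide (Corollary \ref{three}). Finally, some normal complex threefold singularities, of arbitrarily large multiplicity, are blow-Nash equivalent to a linear space (Corollary \ref{complex}). Our results are about sets only, and do not decide Fukui's conjecture for functions.

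The proof has three steps. After blowings-up over the origin, the function field of the homeomorphism becomes a monomial covering of odd degree along the real locus. The toric singularities of this covering are then resolved by weighted blowings-up whose weights are all odd. Lastly, on real points such a weighted blowing-up is Nash diffeomorphic to an ordinary one.

\medskip
\noindent{\bf Notation:}
We assume $n\ge2$ and put $\RR_+=[0,\infty)$. The ring of rational numbers with odd denominator is $\ZZ_{(2)}$. For $a=m/q$ with $q$ odd and $t$ real, $t^a$ means $(\sqrt[q]{t})^m$, and we use the same convention for monomials in several variables. Nash manifolds are affine. An \emph{isolated singularity} is the germ at $0$ of a proper algebraic subset of $\RR^n$ which is nonsingular at its points near $0$ other than $0$. The zero set of $f$ is $V(f)$. We say that $f$ is \emph{isolated} if $f(0)=0$ and $f$ has no real critical point near $0$, except possibly $0$.

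\section{Arc-symmetric homeomorphisms and odd roots}

We fix the two classes of homeomorphisms to be compared, and then explain why a root of odd order does not change a Nash manifold.

\subsection{Two classes of homeomorphisms}

Following K.~Kurdyka \cite{Ku}, a map is \textbf{arc-analytic} if its composition with every analytic arc is analytic. A set is \textbf{arc-symmetric} if every analytic arc which lies in it for small $s>0$ lies in it for all small $s$.

\begin{defn}
A germ of semialgebraic homeomorphism $h$ of $(\RR^n,0)$ is \textbf{punctual} if it is a Nash diffeomorphism outside the origin. It is \textbf{arc-symmetric} if its graph is arc-symmetric, and \textbf{blow-Nash} if $h$ and $h^{-1}$ are arc-analytic. We write $Z\sim Z'$ when a punctual blow-Nash homeomorphism sends the germ $Z$ onto the germ $Z'$.
\end{defn}

By \cite{BM}, a blow-Nash homeomorphism and its inverse become Nash after finite sequences of blowings-up. So it is a blow-analytic homeomorphism in the sense of \cite{KK1,KK2}. Clearly $\sim$ is an equivalence relation.

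\begin{lem}\label{oddarc}
A semialgebraic homeomorphism $h$ is arc-symmetric if and only if, for every analytic arc $\gamma$, there is an odd integer $q$ such that $h(\gamma(s^q))$ is analytic.
\end{lem}

\begin{proof}
For $s\ge0$ we have $h(\gamma(s))=\phi(s^{1/q})$ with $\phi$ analytic. Take $q$ minimal. If the graph is arc-symmetric, then $h(\gamma(s^q))=\phi(s)$ for all small $s$. Were $q$ even, $\phi$ would be an even function, against minimality.

Conversely, let an analytic arc $(\gamma,\delta)$ lie in the graph for $s>0$. The analytic arcs $h(\gamma(s^q))$ and $\delta(s^q)$ agree for $s>0$, hence for all small $s$. Since $q$ is odd, $h\circ\gamma=\delta$.
\end{proof}

Thus the punctual arc-symmetric homeomorphisms form a group, which contains every punctual homeomorphism that is arc-analytic.

\begin{exam}
The map $h(x,y)=(x,\,y^3+x^4y-x^2)$ is punctual and arc-symmetric, and sends a cusp to a line. It is not blow-Nash, because the second component of $h^{-1}(s,0)$ begins with $s^{2/3}$.
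\end{exam}

\subsection{Odd roots of a Nash manifold}\label{roots}

A finite family of submanifolds is \textbf{transverse} if, at every point, the conormal spaces of the members through that point are in direct sum. We use the Nash isotopy lemma of Fukui, Koike and Shiota.

\begin{prop}[{\cite[Theorem I]{FKS}}]\label{isotopy}
Let $\mathcal M$ be a Nash manifold with boundary, and let $\mathcal N_1,\dots,\mathcal N_k$ be closed Nash submanifolds, with $\partial\mathcal N_i\subset\partial\mathcal M$, which form a transverse family together with $\partial\mathcal M$. Let $\varpi:\mathcal M\to\RR$ be a proper Nash map which is a submersion on $\mathcal M$ and on every nonempty intersection of members of this family. Then $(\mathcal M;\mathcal N_1,\dots,\mathcal N_k)$ is Nash trivial over $\RR$.
\end{prop}

Let $D$ be a closed nonsingular Nash hypersurface in a Nash manifold $M$. There is a Nash map $F:M\to\RR^l$ whose components generate the ideal of $D$ at every point \cite[II.5]{Shiota}. Locally $F=t\,e$, where $t$ is an equation of $D$ and the Nash map $e$ does not vanish. So the line $\RR F(m)$ extends across $D$ to a Nash field of lines, which we denote by $\ell_F(m)$.

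\begin{lem}\label{root}
Let $M$ be a compact Nash manifold with boundary, and let $D_1,\dots,D_m,S,\partial M$ be a transverse family of compact Nash submanifolds, where the $D_j$ are hypersurfaces without boundary disjoint from $\partial M$ and $\partial S\subset\partial M$. Let $\nu:M'\to M$ be a Nash homeomorphism of Nash manifolds which is a diffeomorphism over $M\setminus D_1$. Assume that near each point of $D_1$ it is given in Nash coordinates by
$$
(\tau,z)\mapsto(t,z)=(\tau^k,z),\qquad k\text{ odd},
$$
where $D_1=\{t=0\}$ and the other submanifolds through the point are defined by some of the coordinates $z$. Then there is a Nash diffeomorphism $M'\to M$ sending each $\nu^{-1}(D_j)$ onto $D_j$ and $\nu^{-1}(S)$ onto $S$.
\end{lem}

\begin{proof}
Choose $F$ as above for $D_1$, and put
$$
\mathcal M=\{(x,\xi,\varepsilon)\in M\times\RR^l\times\RR:\ \xi\in\ell_F(x),\ (|\xi|^{k-1}+\varepsilon^2)\,\xi=F(x)\}.
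$$
The function $\varepsilon$ is proper on $\mathcal M$. Writing locally $\xi=\theta e/|e|$, the equation becomes
$$
\theta^k+\varepsilon^2\theta=t\,|e|.
$$
As $k$ is odd, the projection $\mathcal M\to M\times\RR$ is bijective. It is a local diffeomorphism wherever $t\ne0$ or $\varepsilon\ne0$. Near $D_1$ the functions $(t|e|,z)$ are coordinates on $M$, so $(\theta,z,\varepsilon)$ are coordinates on $\mathcal M$. In these coordinates the preimage of $D_1$ is $\{\theta=0\}$, and the other preimages are defined by some of the $z$. Therefore Proposition \ref{isotopy} applies.

The fibre $\varepsilon=1$ is identified with $M$ by the projection. The fibre $\varepsilon=0$ is identified with $M'$, over $M$, by $\theta=\tau|e|^{1/k}$. Both identifications respect the submanifolds.
\end{proof}

\section{The function field of a homeomorphism}

In this section and the next, $h$ is a punctual arc-symmetric homeomorphism and $Z$ is an isolated singularity. We single out a class of arcs which is preserved by $h$, and describe it by monomials on a resolution of $Z$.

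\subsection{Arcs attached to the field}

Let $B$ be a small closed ball centred at $0$, to be shrunk when necessary, and put $B^*=B\setminus\{0\}$. Since $B^*$ is connected, the coordinates and the components of $h$ generate a field
$$
K=\RR(x_1,\dots,x_n,h_1,\dots,h_n)
$$
of meromorphic functions on $B^*$. It is a finite extension of $\RR(x)$. Let $\pi:W\to\mathbb A^n$ be the normalisation of affine space in $K$.

The elements of $\RR[W]$ are integral over $\RR[x]$. So they are bounded on $B^*$, and they are analytic there because the ring of analytic germs at a point is normal. They define a Nash section $\kappa:B^*\to W(\RR)$ of $\pi$.

\begin{lem}\label{etale}
The map $\pi$ is \'etale at $\kappa(x)$ for every $x\in B^*$.
\end{lem}

\begin{proof}
The complexification of $\kappa$ at $x$ is a holomorphic section of $\pi$. Its image is an $n$-dimensional subgerm of $W(\CC)$. The latter is normal, hence locally irreducible, so the image is the whole germ of $W(\CC)$.
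\end{proof}

\begin{defn}
A \textbf{pointed path} is a continuous germ $\gamma:(\RR,0)\to(\RR^n,0)$ with $\gamma(s)\ne0$ for $s\ne0$. It is a \textbf{$K$-arc} if $\varphi\circ\gamma$ is meromorphic at $s=0$ for every $\varphi\in K$ which is analytic on a punctured neighbourhood of the origin.
\end{defn}

Here a meromorphic function is given by one Laurent series on both sides of $0$. A $K$-arc is analytic, as one sees by taking $\varphi=x_i$.

\begin{rem}\label{symm}
Let $K'$ be the field attached in the same way to $h^{-1}$. Composition with $h$ is an isomorphism $K'\to K$, and it preserves analyticity on punctured neighbourhoods in both directions. Hence $\gamma$ is a $K$-arc if and only if $h\circ\gamma$ is a $K'$-arc.
\end{rem}

\begin{lem}\label{mero}
A pointed path $\gamma$ is a $K$-arc if and only if $\kappa\circ\gamma$ extends to an analytic arc in $W(\RR)$. In this case $\varphi\circ\gamma$ is meromorphic for every $\varphi\in K$ which is analytic at $\gamma(s)$ for all small $s\ne0$.
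\end{lem}

\begin{proof}
Along a $K$-arc the components of $\kappa$ are meromorphic and bounded, hence analytic. Conversely, suppose that $\kappa\circ\gamma$ is analytic, and let $\varphi$ be as in the statement. By Lemma \ref{etale}, $\varphi$ is a rational function on $W$ which is analytic at the smooth point $\kappa(\gamma(s))$, for $s\ne0$. It is therefore regular at that point. So $\varphi=a/b$ with $a,b\in\RR[W]$ and $b\circ\kappa\circ\gamma\not\equiv0$, and $\varphi\circ\gamma$ is meromorphic.
\end{proof}

\subsection{Monomial description}

The discriminant of $\pi$ may have real points outside the origin, coming from sheets other than $\kappa$. We cannot blow these up. We get around this by adding a high power of the maximal ideal to the ramification ideal. The use of such powers to confine the centres is inspired by the work of Kurdyka and Parusi\'nski \cite{KP} on arc-analytic functions.

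\begin{prop}\label{monomial}
There is a composition $\sigma:Y\to B$ of blowings-up with nonsingular centres over the origin which has the following properties.
\begin{enumerate}
\item The set $E=\sigma^{-1}(0)$ is a union of nonsingular hypersurfaces $E_1,\dots,E_r$. The strict transform $S$ of $Z$ is nonsingular, and the family $E_1,\dots,E_r,S,\partial Y$ is transverse.
\item For each nonempty $J$ such that $E_J=\bigcap_{i\in J}E_i$ is nonempty, there is a subgroup $N_J\subset\ZZ^J$ of odd index, and $N_{J'}=N_J\cap\ZZ^{J'}$ for $J'\subset J$.
\item Let $y\in E$ and $J=\{i:y\in E_i\}$, and let $(t,z)$ be Nash coordinates centred at $y$ with $E_i=\{t_i=0\}$ for $i\in J$. Let $A_J\subset\ZZ_{(2)}^J$ be the lattice dual to $N_J$. Let $\delta$ be an analytic arc in $Y$, not contained in $E$, with $\delta(0)=y$. Then $\sigma\circ\delta$ is a $K$-arc if and only if $t^a\circ\delta$ is meromorphic for all $a\in A_J$.
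\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of $Y$.}
Let $\rho_1,\dots,\rho_c\in\RR[W]$ define the locus where $\pi$ is not \'etale. By Lemma \ref{etale} and the \L ojasiewicz inequality, there is an integer $\mu$ such that, near the origin,
\begin{equation}\label{loj}
\max_j|\rho_j(\kappa(x))|\ge|x|^\mu .
\end{equation}
Let $\alpha_1,\dots,\alpha_l$ be the list formed by the $\rho_j$ and all monomials of degree $\mu+1$ in $x$. Let $I\subset\RR[x]$ be generated by the coefficients of
$$
\Nm_{K/\RR(x)}(T_1\alpha_1+\dots+T_l\alpha_l)\in\RR[x][T].
$$
This ideal contains a power of each $x_i$.

By Hironaka's theorem we can make $I$ and the maximal ideal of the origin invertible, and obtain (1). In this process a centre with no real point over $B$ is deleted instead of being blown up; the other centres lie over the origin. So $Y$ is the set of real points over $B$ of a smooth variety $\mathcal Y\to\mathbb A^n$. This morphism is an open immersion away from the fibre over $0$, which is a divisor with simple normal crossings.

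We then blow up the intersections of components of this divisor, in order of increasing dimension. We let the $E_i$ be the connected components of the real parts of the resulting divisors. They correspond to the connected components of the former real intersections. A nonempty $E_J$ corresponds to a chain of these. It is fibred over the strict transform of the smallest one, and the fibres are products of blown-up projective spaces. Hence every $E_J$ is connected.

\emph{The covering is unramified outside $E$.}
Let $\mathcal W$ be the normalisation of $\mathcal Y$ in $K$. Away from the origin it is open in $W$, so $\kappa$ gives a section of $\mathcal W\to\mathcal Y$ over $Y\setminus E$. Fix $y$, $J$ and $(t,z)$ as in (3), and let $Q$ be the local orthant where all $t_i>0$. Since $\mathcal W\to\mathcal Y$ is finite, the restriction of the section to $Q$ has a limit $w\in\mathcal W(\RR)$ at $y$.

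Near $y$ we have $\Nm(\sum T_j\alpha_j)=\iota\,P(T)$, where $\iota$ generates $I$ and the coefficients of $P$ are regular and do not all vanish at $y$. Choose $T^0\in\RR^l$ such that $P(T^0)$ does not vanish at $y$, and put $\alpha=\sum T^0_j\alpha_j$. If $\mathbf e_j$ is the $j$-th basis vector, the characteristic polynomial of $\alpha_j/\alpha$ is
$$
\Nm(X-\alpha_j/\alpha)=P(XT^0-\mathbf e_j)/P(T^0).
$$
Its coefficients are regular at $y$, so $\alpha_j/\alpha$ is regular at $w$. Thus the ideal $(\alpha_1,\dots,\alpha_l)$ is principal at $w$, and one of the $\alpha_j$ generates it.

By \eqref{loj}, this generator is not a monomial of degree $\mu+1$. So some $\rho_j$ divides all these monomials at $w$, and its complex zeros near $w$ lie over the origin. Therefore the germ $(\mathcal W(\CC),w)\to(\mathcal Y(\CC),y)$ is unramified outside $\prod_{i\in J}t_i=0$.

This germ is normal, so it is determined by a subgroup $N_y$ of finite index in the local fundamental group $\ZZ^J$ (the Abhyankar--Jung description). If $A_y\subset\QQ^J$ is the dual lattice, its holomorphic functions are the convergent series
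\begin{equation}\label{series}
\sum_{a\in A_y\cap\RR_+^J}c_a(z)\,t^a .
\end{equation}
After a deck transformation, the section over $Q$ corresponds to the positive values of the $t^a$.

Let $u_1,\dots,u_k\in K$ generate the coordinate ring of $\mathcal W$ over an affine neighbourhood of $y$. They are analytic on $Y\setminus E$ near $y$. On $Q$ each $u_j$ equals a series $U_j$ of the form \eqref{series} with real coefficients. Conversely, since the $u_j$ embed $\mathcal W$ near $w$,
\begin{equation}\label{back}
t^a=G_a(U_1,\dots,U_k)\qquad\text{for } a\in A_y\cap\RR_+^J,
\end{equation}
where $G_a$ is analytic and can be taken real. In particular the exponents occurring in the $U_j$ generate $A_y$.

\emph{The covering is odd.}
For positive integers $b=(b_i)_{i\in J}$, consider the arcs
$$
\delta(s)=\bigl((\lambda_is^{b_i})_{i\in J},\,z_0\bigr),\qquad\lambda_i>0 .
$$
Write $u_j$ as a quotient of polynomials in $x$ and $h$. For generic $(\lambda,z_0)$ the denominator does not vanish identically along $\delta$. By Lemma \ref{oddarc}, $u_j(\delta(s^q))$ is then meromorphic for some odd $q$.

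Suppose that $t^a$ occurs in $U_j$. For generic $(\lambda,z_0)$ the power $s^{\langle a,b\rangle}$ occurs in $U_j(\delta(s))$, because distinct monomials in $\lambda$ are linearly independent. So $\langle a,b\rangle\in\ZZ_{(2)}$ for all $b$, that is, $a\in\ZZ_{(2)}^J$. Hence $N_y$ has odd index.

Now $U_j$ makes sense on a full real neighbourhood of $y$. For a suitable odd $q$, the meromorphic functions $u_j(\delta(s^q))$ and $U_j(\delta(s^q))$ agree for $s>0$, hence also for $s<0$. The negative halves of our generic arcs are dense in an open subset of the orthant with signs $((-1)^{b_i})$. Both $u_j$ and $U_j$ are analytic on that orthant, so they agree on it. As $b$ is arbitrary, $u_j=U_j$ on all of $Y\setminus E$ near $y$.

\emph{Proof of} (2) \emph{and} (3).
Let $y'\in E$ be close to $y$, with index set $J'\subset J$. Expanding the $U_j$ at $y'$ shows that $A_{y'}$ is the projection of $A_y$ to $\QQ^{J'}$. Dually, $N_{y'}=N_y\cap\ZZ^{J'}$. So for any fixed $J'$ the group $N_y\cap\ZZ^{J'}$ is locally constant for $y\in E_{J'}$. It is constant because $E_{J'}$ is connected, and we call it $N_{J'}$. This gives (2).

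Let $\delta$ be as in (3). If all the $t^a\circ\delta$ are meromorphic, then those with $a\in\RR_+^J$ are analytic. So are the $u_j\circ\delta$, by \eqref{series}. The elements of $\RR[W]$ are polynomials in the $u_j$, so $\sigma\circ\delta$ is a $K$-arc by Lemma \ref{mero}.

Conversely, if $\sigma\circ\delta$ is a $K$-arc, the $u_j\circ\delta$ are meromorphic by the same lemma. They are bounded, hence analytic. By \eqref{back}, $t^a\circ\delta$ is analytic for $a\in A_J\cap\RR_+^J$, and these exponents generate $A_J$.
\end{proof}

\section{Elimination of odd ramification}

We now build a Nash manifold over $Y$ whose analytic arcs give exactly the $K$-arcs, and show that it is Nash diffeomorphic to an iterated blowing-up of $Y$. Alternating roots with blowings-up in order to simplify abelian quotient singularities is the method of D.~Bergh's destackification \cite{Bergh}. Our constraint is that only roots of odd order are allowed.

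\subsection{Marked fans}

A \textbf{marked fan} is a simplicial fan $\Sigma$ subdividing $\RR_+^r$, with a nonzero vector $v_j=(v_{j1},\dots,v_{jr})\in\ZZ^r$ chosen on each ray. The marks $v_1,\dots,v_m$ need not be primitive. We identify a cone with the set of indices of its rays. Consider two moves.
\begin{itemize}
\item[(R)] Multiply or divide one mark by a positive odd integer, keeping it in $\ZZ^r$.
\item[(B)] For a cone $\beta$ of dimension at least $2$, make the star subdivision at $\sum_{j\in\beta}v_j$, and take this vector as the new mark.
\end{itemize}
We call $\Sigma$ \textbf{admissible} if it is obtained by such moves from the orthant marked with the standard basis.

Let $\Sigma$ be admissible. The marks of each $r$-dimensional cone have odd determinant. Moreover $\Sigma$ is the normal fan of a simple polyhedron
$$
\Pi=\{\omega\in\RR^r:\langle\omega,v_j\rangle\ge c_j,\ j=1,\dots,m\},
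$$
obtained from an orthant by truncating faces one after another.

We associate a manifold with $\Sigma$ by the real form of the quotient construction of toric varieties. Choose maps $F_i$ for the $E_i$ as in section \ref{roots}. Let $\widetilde Y$ be the set of $(y,e_1,\dots,e_r)$ with $y\in Y$ and $e_i$ a unit vector in $\ell_{F_i}(y)$. This is a covering of $Y$ with group $\{\pm1\}^r$, on which $t_i=\langle F_i(y),e_i\rangle$ is a global equation of the preimage of $E_i$. For $\xi\in\RR^m$ put $\xi^v=(\prod_j\xi_j^{v_{ji}})_i\in\RR^r$, and set
\begin{align*}
\Omega&=\{\xi\in\RR^m:\{j:\xi_j=0\}\text{ is a cone of }\Sigma\},\\
G&=\{g\in(\RR^*)^m:g^v\in\{\pm1\}^r\},\\
M(\Sigma)&=\{(\tilde y,\xi)\in\widetilde Y\times\Omega:t(\tilde y)=\xi^v\}/G .
\end{align*}
Here $g$ acts on $\widetilde Y$ through $g^v$. Let $D_j\subset M(\Sigma)$ be defined by $\xi_j=0$, let $D=\bigcup D_j$, and let $S(\Sigma)$ be the preimage of $S$.

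A monomial self-map of a real torus with odd determinant is a Nash automorphism. So $G$ acts freely, and normalising the nonzero $\xi_j$ gives the following charts. Let $y$, $J$ and $(t,z)$ be as in Proposition \ref{monomial}, with the $t_i$ read on a local sheet of $\widetilde Y$. Over a neighbourhood of $y$, the space $M(\Sigma)$ has one chart $((\tau_j)_{j\in\alpha},z)$ for each cone $\alpha$ of $\Sigma$ of full dimension in $\RR_+^J$. The projection to $Y$ is
\begin{equation}\label{chart}
t_i=\prod_{j\in\alpha}\tau_j^{v_{ji}}\quad(i\in J),\qquad z=z .
\end{equation}
We may choose the $z$ so that some of them define $S$. Then the $D_j$ and $S(\Sigma)$ are coordinate subspaces in these charts. Over $Y\setminus E$ the projection is an isomorphism.

\begin{lem}\label{tower}
Let $\Sigma$ be admissible. Then $M(\Sigma)$ is a compact Nash manifold with boundary. There is a composition $T\to Y$ of blowings-up with nonsingular Nash centres over $E$, and a Nash diffeomorphism $\Phi:M(\Sigma)\to T$, which sends $D$ onto the preimage of $E$ and $S(\Sigma)$ onto the strict transform of $S$.
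\end{lem}

\begin{proof}
We first check that $M(\Sigma)$ is affine, by the usual moment map argument. We have $G=G^0\times\{\pm1\}^m$, where $G^0=\{e^\lambda:\sum\lambda_jv_j=0\}$. Consider the algebraic set
$$
\Xi=\{\xi\in\RR^m:\text{there is $\omega$ with }\xi_j^2=\langle\omega,v_j\rangle-c_j\text{ for all }j\}\subset\Omega .
$$
For $\xi\in\Omega$, the point $e^\lambda\xi$ of its $G^0$-orbit lies in $\Xi$ exactly when $\lambda$ is a critical point of $\sum(\frac12e^{2\lambda_j}\xi_j^2+c_j\lambda_j)$ on the space $\sum\lambda_jv_j=0$.

On this space we may replace $c_j$ by $c_j-\langle\omega_0,v_j\rangle$, where $\omega_0$ is in the relative interior of the face of $\Pi$ dual to $\{j:\xi_j=0\}$. The terms with $\xi_j=0$ then vanish. Each of the others is a proper function of $\lambda_j$, bounded below, with positive second derivative. These $\lambda_j$ determine $\lambda$, since the marks of a cone are independent. So there is exactly one critical point, and it is nondegenerate.

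Thus $\Xi$ meets each $G^0$-orbit once and transversally. Hence $M(\Sigma)$ is the quotient of a Nash submanifold of $\widetilde Y\times\Xi$ by a free linear action of $\{\pm1\}^m$. The invariant polynomials embed it in an affine space.

We prove the rest by induction on the number of moves, requiring also that $\Phi$ send the $D_j$ onto the successive exceptional hypersurfaces and strict transforms of the $E_i$. For the standard fan $M(\Sigma)=Y$. By \eqref{chart}, two fans related by (R) have manifolds related by a map $\tau_j\mapsto\tau_j^k$ with $k$ odd. Lemma \ref{root} applies, and we keep the same $T$. A move (B) blows up $\bigcap_{j\in\beta}D_j$, again by \eqref{chart}. We blow up its image in $T$ and lift $\Phi$.
\end{proof}

\subsection{Resolution by odd subdivisions}

Let $\beta$ be a cone of an admissible fan. Let $v\in\ZZ^r$ satisfy $qv=\sum_{j\in\beta}b_jv_j$, where $q$ and the $b_j$ are positive odd integers. The star subdivision at $v$, marked by $v$, is again admissible. Indeed, one multiplies each $v_j$ by $b_j$, applies (B), and divides the marks by the $b_j$ and by $q$. We call this an \textbf{odd subdivision}. When $\beta$ is a ray, it is just a change of mark.

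Call a cone $\alpha$ \textbf{relevant} if it lies in some $\RR_+^J$ with $E_J\ne\emptyset$. In this case let $N_\alpha$ be the intersection of $N_J$ with the span of $\alpha$. This does not depend on $J$, by Proposition \ref{monomial}(2).

\begin{prop}\label{fan}
There is an admissible fan in which the marks of every relevant cone $\alpha$ form a basis of $N_\alpha$.
\end{prop}

\begin{proof}
We remove the largest prime from the indices at each stage, an idea of W.~Bruns and M.~von Thaden \cite{BT}. The parity condition requires a different choice of vectors, and a separate treatment of the prime $3$.

Start with the orthant, its $i$-th ray being marked by the positive generator of $N_{\{i\}}$. Throughout, the marks of a relevant cone $\alpha$ will lie in $N_\alpha$, and we put
$$
\ind\alpha=\Bigl[N_\alpha:\sum_{j\in\alpha}\ZZ v_j\Bigr].
$$
This is odd by admissibility, and the index of a face divides it. Below, ``maximal'' means maximal among the relevant cones.

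Suppose that some index is not $1$. Let $p$ be the largest prime dividing an index, and let $\alpha$ be a maximal cone whose index is divisible by the highest power of $p$. An element of order $p$ in $N_\alpha/\sum\ZZ v_j$ gives a face $\beta$ of $\alpha$ and a vector
\begin{equation}\label{box}
\frac1p\sum_{j\in\beta}a_jv_j\in N_\beta,\qquad 0<a_j<p .
\end{equation}

\emph{Assume $p\ge5$.} The odd numbers $1,3,\dots,p-2$ make up half of the group $(\ZZ/p)^*$. The subgroup they generate also contains $4\equiv(p-2)^2$, which is not among them. So it is the whole group. We can therefore choose positive odd integers $b_j\equiv a_j\pmod p$ whose prime factors are all smaller than $p$.

Make the odd subdivision at $\frac1p\sum b_jv_j\in N_\beta$. Each maximal cone $\alpha'\supset\beta$ is replaced by cones of indices $b_j\ind\alpha'/p$, for $j\in\beta$. The other maximal cones are unchanged.

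\emph{Assume $p=3$.} Put $\beta_k=\{j\in\beta:a_j=k\}$ for $k=1,2$. If one of these sets is empty, then $\frac13\sum_{j\in\beta}v_j\in N_\beta$, and we subdivide at this vector. Otherwise we first subdivide at $u=\sum_{j\in\beta}v_j$, which does not change the indices. The vectors
$$
u_1=\frac13\Bigl(u+\sum_{j\in\beta_2}v_j\Bigr),\qquad
u_2=\frac13\Bigl(u+\sum_{j\in\beta_1}v_j\Bigr)=u-u_1
$$
lie in $N_\beta$, since $u_1$ is the vector \eqref{box}. Each new maximal cone contains $u$ and omits exactly one $v_j$ with $j\in\beta$. So it contains exactly one of the cones spanned by $u$ and $\beta_2$, or by $u$ and $\beta_1$. We make the odd subdivisions at $u_1$ and at $u_2$.

In both situations, each maximal cone $\alpha'\supset\beta$ has been replaced by cones of index $\ind\alpha'/3$, and the other maximal cones are unchanged.

For every $p$, we have introduced no prime larger than $p$, and we have lowered the number of maximal cones whose index is divisible by the highest power of $p$. Repeating this removes $p$ from all the indices. We conclude by descending induction on $p$.
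\end{proof}

\subsection{The main theorem}

\begin{prop}\label{straight}
There is a punctual homeomorphism $g$ with $g(Z)=Z$ such that a pointed path $\gamma$ is a $K$-arc if and only if $g\circ\gamma$ is analytic.
\end{prop}

\begin{proof}
Take $\Sigma$ as in Proposition \ref{fan}, and let $\psi:M(\Sigma)\to B$ be the projection. We claim that the $K$-arcs are exactly the pointed paths $\psi\circ\eta$ with $\eta$ an analytic arc in $M(\Sigma)$.

In a chart \eqref{chart}, the $v_j$ with $j\in\alpha$ form a basis of $N_J$. So $\tau_j=t^{a_j}$, where $(a_j)$ is the dual basis of $A_J$. If $\eta$ is analytic, every $t^a$ with $a\in A_J$ is a Laurent monomial in the $\tau_j$, and is meromorphic along $\eta$. Thus $\psi\circ\eta$ is a $K$-arc by Proposition \ref{monomial}(3).

Conversely, a $K$-arc is analytic, so it lifts to an analytic arc $\delta$ in $Y$. Take $J$ and $(t,z)$ at the point $\delta(0)$. The vector $b=(\ord t_i\circ\delta)_{i\in J}$ lies in a cone $\alpha$ of $\Sigma$ of full dimension in $\RR_+^J$. The functions $\tau_j=t^{a_j}$ of the corresponding chart are meromorphic along $\delta$, of order $\langle a_j,b\rangle\ge0$. So $\delta$ lifts analytically to this chart, which proves the claim.

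Let $\Phi:M(\Sigma)\to T$ be given by Lemma \ref{tower}, and let $\sigma_T:T\to B$ be the projection. The proper maps $\psi$ and $\sigma_T\circ\Phi$ both contract $D$ to the origin and are Nash diffeomorphisms elsewhere. Hence $g=\sigma_T\circ\Phi\circ\psi^{-1}$ is a punctual homeomorphism, and $g(Z)=Z$. Since $\sigma_T$ is a composition of blowings-up over the origin, a pointed path is analytic if and only if it lifts analytically to $T$. The claim now gives the result.
\end{proof}

\begin{thm}\label{main}
Let $Z$ and $Z'$ be isolated singularities in $\RR^n$. Then $Z\sim Z'$ if and only if there is a punctual arc-symmetric homeomorphism $h$ with $h(Z)=Z'$.
\end{thm}

\begin{proof}
A blow-Nash homeomorphism is arc-symmetric by Lemma \ref{oddarc}. Conversely, let $h$ be given. Apply Proposition \ref{straight} to $(h,Z)$ and to $(h^{-1},Z')$, obtaining $g$ and $g'$. The punctual homeomorphism $g'\circ h\circ g^{-1}$ sends $Z$ onto $Z'$. By Remark \ref{symm}, it induces a bijection on the set of analytic pointed paths. Every other germ of analytic arc is constant or avoids the origin. So this homeomorphism and its inverse are arc-analytic.
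\end{proof}

\begin{rem}
There is no such theorem for functions. The germs $y$ and $y^3+x^2y$ differ by a punctual polynomial homeomorphism, but their multiplicities differ, and the multiplicity of a function is a blow-analytic invariant \cite{Fukui}. We do not know whether Theorem \ref{main} has an analogue for homeomorphisms which are not punctual, because the diffeomorphism of Lemma \ref{root} need not preserve the fibres of a given contraction.
\end{rem}

\section{Forgetting the weights}

By Theorem \ref{main}, we may now prove equivalences by writing down polynomial homeomorphisms. We first need to discard terms of high order, which is done by Tougeron's classical argument.

\begin{lem}\label{flat}
Let $f$ be an isolated polynomial. There is an integer $k$ with the following property. If $\eta$ is a rational function, regular on a real punctured neighbourhood of $0$, with $|\eta|+|\nabla\eta|=O(|x|^k)$, then $f+\eta=f\circ\phi$ for a punctual arc-symmetric homeomorphism $\phi$.
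\end{lem}

\begin{proof}
Write $f(x+\lambda\nabla f)=f+\lambda|\nabla f|^2+\lambda^2R(x,\lambda)$ with $R$ a polynomial. We look for $\phi=x+\nu|\nabla f|^2\nabla f$. The condition becomes
$$
\nu+\nu^2R(x,\nu|\nabla f|^2)=\zeta,\qquad\zeta=\eta/|\nabla f|^4 .
$$
The implicit function theorem gives $\nu=\nu(x,\zeta)$, a Nash function with $\nu(x,0)=0$. By the \L ojasiewicz inequality for $\nabla f$, if $k$ is large then $\zeta$ is of class $C^1$ and vanishes at $0$ with its differential. So $\phi$ is a $C^1$ diffeomorphism germ, and it is Nash outside $0$. Along a nonconstant analytic arc $\zeta$ is meromorphic and bounded, hence analytic. Thus $\phi$ is arc-analytic.
\end{proof}

\begin{prop}\label{monotone}
If $f$ is an isolated polynomial with $\partial f/\partial x_n\ge0$ near the origin, then $V(f)\sim\RR^{n-1}\times\{0\}$.
\end{prop}

\begin{proof}
Put $g=f+x_n|x|^{2k}$ with $k$ large. Then $\partial g/\partial x_n>0$ outside the origin. So $(x_1,\dots,x_{n-1},g)$ is a punctual polynomial homeomorphism, and it sends $V(g)$ onto the hyperplane. We conclude by Lemma \ref{flat} and Theorem \ref{main}.
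\end{proof}

This applies to $x_n^q+f_0(x_1,\dots,x_{n-1})$ for every odd $q$ and every isolated $f_0$. The cusp of Kobayashi and Kuo is the first case.

Recall from \cite{FF} that $f$ is \textbf{convenient} if it contains a pure power of each variable, and \textbf{non-degenerate} if its truncations to the compact faces of its Newton polyhedron have no singular zero in $(\RR^*)^n$. A convenient non-degenerate polynomial vanishing at $0$ is isolated, by the curve selection lemma.

\begin{thm}\label{stretch}
Let $a_1,\dots,a_n$ be positive odd integers. If the polynomials $f$ and $g=f(x_1^{a_1},\dots,x_n^{a_n})$ are isolated, then $V(f)\sim V(g)$. This holds in particular when $f$ is convenient and non-degenerate.
\end{thm}

\begin{proof}
Put $H_i(x)=x_i^{a_i}+x_i|x|^{2k}$. The Jacobian matrix of $H$ is symmetric, and it is positive definite outside the origin. So $H$ is injective, and is a punctual polynomial homeomorphism. The difference $f\circ H-g$ vanishes to order at least $2k+1$. For $k$ large, Lemma \ref{flat} gives $f\circ H=g\circ\phi$, and Theorem \ref{main} applies to $H\circ\phi^{-1}$.

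The map $x\mapsto(x_i^{a_i})$ is a diffeomorphism of $(\RR^*)^n$. So $g$ is convenient and non-degenerate if $f$ is.
\end{proof}

For Brieskorn polynomials most of the even part of the exponents disappears as well.

\begin{thm}\label{brieskorn}
Let $f=\sum_{i=1}^n\epsilon_ix_i^{p_i}$ with $\epsilon_i=\pm1$. If some $p_i$ is odd, then $V(f)\sim\RR^{n-1}\times\{0\}$. Otherwise the class of $V(f)$ under $\sim$ depends only on the signs $\epsilon_i$ and on the equalities and inequalities between the $2$-adic valuations of the $p_i$. In particular there are finitely many classes for each $n$.
\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{monotone}. In the other case we may assume, by Theorem \ref{stretch}, that the exponents are powers of $2$, all at least $2$. Rename the variables and write
$$
f=f_1(x)+f_2(y),\qquad f_1=\sum\epsilon_ix_i^{p_i},\qquad f_2=\sum\epsilon'_jy_j^{q_j},
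$$
where every $p_i$ is larger than every $q_j$, and there may be no variable $y$. It suffices to show, for each such splitting, that doubling all the $p_i$ does not change the class.

Let $P=\max q_j$, or $P=1$ if there is no $y$. Put $\rho=\sum x_i^{p_i/P}$, a sum of even powers, and
$$
g_t(x)=\sum\epsilon_ix_i^{p_i}\bigl((1-t)\rho^P+tx_i^{p_i}\bigr),\qquad 0\le t\le1 .
$$
These polynomials are weighted homogeneous with common weights. Let $\vartheta_\pm=\sum_{\epsilon_i=\pm1}p_i^{-1}x_i\partial/\partial x_i$. At a zero $x\ne0$ of $g_t$ we have $\vartheta_+\rho>0$ and $\vartheta_-\rho>0$. The vector $(\vartheta_-\rho)\vartheta_+-(\vartheta_+\rho)\vartheta_-$ annihilates $\rho$, so the derivative of $g_t$ along it is positive. Hence $g_t$ is isolated, and so is its restriction to any coordinate subspace.

The polynomials $g_t+f_2$ are therefore convenient and non-degenerate, with a common Newton polyhedron, for $t$ in an open interval containing $[0,1]$. As in \cite{FY,FKS}, one toric modification, which is an isomorphism outside the origin, resolves them simultaneously. Proposition \ref{isotopy}, applied over the unit ball, gives $V(g_0+f_2)\sim V(g_1+f_2)$. Here $g_1+f_2$ is the polynomial with doubled exponents, and $g_0=\rho^Pf_1$. If there is no $y$, the proof is complete.

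Otherwise $P\ge2$. Put $R=\rho(x)+|y|^{2k}$ and
$$
H(x,y)=\bigl(x,\ (y_jR^{P/q_j})_j\bigr).
$$
For fixed $x$, this map preserves each curve $\{(\lambda^{P/q_j}y_j)_j:\lambda>0\}$ with $y\neq0$, and has positive derivative along it. It is also a local diffeomorphism where $y=0$ and $x\ne0$. So $H$ is a punctual polynomial homeomorphism. We have
$$
(g_0+f_2)\circ H=R^P(f+\eta),\qquad
\eta=-|y|^{2k}\,f_1\sum_{l=0}^{P-1}\frac{\rho^l}{R^{l+1}} .
$$
Since $|f_1|\le R^P$ and $|\nabla f_1|=O(R^{P-1})$, the factor multiplying $|y|^{2k}$ is bounded together with its gradient. For $k$ large, Lemma \ref{flat} and Theorem \ref{main} give $V(f)\sim V(g_0+f_2)$.
\end{proof}

\begin{rem}
Parity cannot be ignored altogether. The plane curves $x^2=y^2$ and $x^2=y^4$ are ambiently homeomorphic. An arc-analytic homeomorphism preserves the way in which half-branches are paired into analytic arcs. The two pairs alternate around the origin for the first curve and do not for the second, so the curves are not equivalent.
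\end{rem}

We turn to weighted homogeneous sets of any codimension, with no assumption on Newton polyhedra. An algebraic set $Z$ has \textbf{weights} $w=(w_1,\dots,w_n)$, positive integers, if it is invariant under $x\mapsto(\lambda^{w_i}x_i)$ for all $\lambda\in\RR$. If it is an isolated singularity, its link $L=Z\cap S^{n-1}$ is a Nash submanifold of the unit sphere. If the weights are odd, then $L=-L$, and $L$ defines a submanifold $\overline L$ of $\RR\PP^{n-1}$.

\begin{thm}\label{odd}
Let $Z$ and $Z'$ be isolated singularities in $\RR^n$ with odd weights $w$ and $w'$. If the pairs $(\RR\PP^{n-1},\overline L)$ and $(\RR\PP^{n-1},\overline{L'})$ are diffeomorphic, then $Z\sim Z'$. In particular, if $f$ is an isolated weighted homogeneous polynomial with odd weights, then $V(f)\sim V(F)$ for an isolated homogeneous polynomial $F$.
\end{thm}

\begin{proof}
The polynomial map $H_w(x)=(|x|^{w_i-1}x_i)$ sends $\lambda\theta$ to $(\lambda^{w_i}\theta_i)$, for $\lambda>0$ and $\theta\in S^{n-1}$. So it is a punctual homeomorphism, and it sends the straight cone over $L$ onto $Z$.

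By Nash approximation relative to a submanifold \cite{Shiota,BFR}, we may take the diffeomorphism of pairs to be Nash. It lifts to a Nash diffeomorphism $\chi$ of $S^{n-1}$ with $\chi(-\theta)=-\chi(\theta)$ and $\chi(L)=L'$. Put $C(x)=|x|\,\chi(x/|x|)$.

For a nonconstant analytic arc $\gamma$ there is an analytic function $\lambda$ with $\lambda^2=|\gamma|^2$, and $\gamma/\lambda$ is analytic. Since $\chi$ is odd, $C\circ\gamma=\lambda\,\chi(\gamma/\lambda)$. So $C$ is a punctual arc-analytic homeomorphism, and Theorem \ref{main} applies to $H_{w'}\circ C\circ H_w^{-1}$.

For the last statement write $f=\sum c_\nu x^\nu$. As the weights are odd, all the degrees $|\nu|$ have the same parity. So $F=\sum c_\nu x^\nu|x|^{\deg f-|\nu|}$ is a homogeneous polynomial. It agrees with $f$ on the sphere, so it is isolated and has the same link.
\end{proof}

In three variables this gives a complete classification.

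\begin{cor}\label{three}
Let $f$ and $g$ be isolated weighted homogeneous polynomials in three variables, with odd weights. Then $V(f)\sim V(g)$ if and only if the germs $(\RR^3,V(f),0)$ and $(\RR^3,V(g),0)$ are homeomorphic.
\end{cor}

\begin{proof}
The topological type determines the tree whose vertices are the components of $S^2\setminus L$ and whose edges are the circles of $L$. The antipodal map acts on this tree with exactly one fixed point. If $\overline L$ has a one-sided component, the fixed point is the middle of the corresponding edge. If not, it is the vertex given by the region outside all the ovals.

Every automorphism of a finite tree fixes its centre, so the fixed point is the centre. The tree therefore tells whether there is a one-sided component. Its branches at the centre form two copies of the nesting diagram of the ovals, so it also determines that diagram. These data determine $(\RR\PP^2,\overline L)$ up to diffeomorphism, and Theorem \ref{odd} applies. The converse is clear.
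\end{proof}

We end with complex singularities, viewed as real algebraic sets. A complex algebraic germ which is subanalytically bi-Lipschitz homeomorphic to a ball is smooth \cite{BFLS}. Nothing similar holds for blow-Nash homeomorphisms, even for normal germs.

\begin{cor}\label{complex}
Let $p_1,\dots,p_4\ge3$ be odd and pairwise coprime, and let
$$
X=\{z\in\CC^7:z_1^{p_1}+z_2^{p_2}+z_3^{p_3}+z_4^{p_4}=0,\ z_5=z_6=z_7=0\}.
$$
This is a normal singularity of multiplicity $\min p_i$. A blow-Nash homeomorphism of $(\CC^7,0)$ sends it onto $\CC^3\times\{0\}$.
\end{cor}

\begin{proof}
The set $X\subset\RR^{14}$ has odd weights. Its link $L\subset S^7$ is homeomorphic to $S^5$ by \cite{Br}, so $\overline L$ is homotopy equivalent to $\RR\PP^5$. A smooth manifold of this homotopy type is determined, up to diffeomorphism, by the class up to sign of a characteristic submanifold in $\Omega_4^{\mathrm{Pin}^+}$ \cite[Theorem 3.1]{HS}. Such a submanifold is the zero set of a transverse section of the nontrivial line bundle $\Lambda$. Its $\mathrm{Pin}^+$ structure comes from a spin structure on $T\overline L\oplus2\Lambda$.

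The equation of $X$ in $\CC^4$ is an odd function. So $\overline L\subset\RR\PP^7$ is the zero set of a transverse section of $2\Lambda$, and the required spin structure can be restricted from $\RR\PP^7$. A characteristic submanifold is then the zero set of a transverse section of $3\Lambda$ on $\RR\PP^7$. A generic homotopy to a linear section gives a $\mathrm{Pin}^+$ bordism to $\RR\PP^4$. Hence $\overline L$ is diffeomorphic to $\RR\PP^5$.

We now have two embeddings of $\RR\PP^5$ in $\RR\PP^{13}$, with images $\overline L$ and a linear subspace. Both induce isomorphisms of fundamental groups, so they are homotopic. Since $13\ge2\cdot5+2$, they are ambiently isotopic by Whitney's theorem. Theorem \ref{odd} gives the result.
\end{proof}

\begin{rem}
We do not know whether the multiplicity of a complex \emph{hypersurface} is preserved by ambient blow-Nash homeomorphisms. Theorem \ref{odd} reduces a counterexample to an equivariant version, with odd weights, of the construction in \cite{OA}.
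\end{rem}

\end{document}
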